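\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\sVect}{sVect}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Aut}{\underline{\mathrm{Aut}}^{\otimes}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
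\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Unconditional base-change]{Unconditional base-change for noncommutative motivic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcolli and Tabuada constructed a short exact sequence linking the absolute Galois group of a field $k$ to the noncommutative motivic Galois groups of $k$ and of its separable closure. They assumed that $k$ has characteristic zero and that the noncommutative standard conjectures $C_{NC}$ and $D_{NC}$ hold. We prove that the sequence is exact over every field, with neither conjecture. We first find a necessary and sufficient condition for exactness, valid for any realization. We then verify it for (topological) periodic cyclic homology by an arithmetic argument: in characteristic zero, the linear relations among the Chern characters of a saturated dg category are defined over $\bbQ$. Next, we determine the image of the motivic Galois group under any separable field extension, algebraic or not. We also show that the kernel of the sequence is disconnected in positive characteristic, and that the sequence does not split over a formally real field. An appendix computes the image of a homomorphism of Galois groups for tensor categories which need not be abelian.
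\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noncommutative motivic Galois groups}
Let $k$ be a field of characteristic zero and $F$ a field containing $\overline k$. Assume the noncommutative standard conjectures $C_{NC}$ (the even and odd K\"unneth projectors are algebraic) and $D_{NC}$ (homological and numerical equivalence agree). Periodic cyclic homology is then a fiber functor on the category $\NNum^\dagger(k)_F$ of noncommutative numerical motives \cite{MT2}. Under these hypotheses Marcolli and Tabuada \cite[Thm.~1.9]{MT} established the exact sequence
\begin{equation}\label{eq:MT}
1\too \Gal(\NNum^\dagger(\overline k)_F)\too \Gal(\NNum^\dagger(k)_F)\too \Gal(\overline k/k)\too 1,
\end{equation}
whose commutative model is due to Deligne and Milne \cite[\S6]{DM}.

The groups in \eqref{eq:MT} can be defined without any conjecture and in any characteristic. Fix an algebraically closed field $\Omega$ containing all the base fields under consideration, and an algebraically closed field $F$ of characteristic zero. A \emph{realization} is an $F$-linear $\otimes$-functor
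$$\omega:\NChow(\Omega)_F\too\sVect(F)$$
from noncommutative Chow motives to finite dimensional super vector spaces. For $k\subseteq\Omega$ put $\omega_k:=\omega(-\otimes_k\Omega)$ and
$$G_\omega(k):=\Aut(\omega_k).$$
This is the affine $F$-group scheme of parity preserving $\otimes$-automorphisms of $\omega_k$.

For a perfect field $k$ and a saturated (that is, smooth and proper) dg category $A$ over $k$, put
$$
\begin{array}{lll}
\Lambda(k):=k, & H_i(A/k):=HP_i(A/k) & \text{in characteristic }0,\\
\Lambda(k):=W(k)[1/p], & H_i(A/k):=TP_i(A)[1/p] & \text{in characteristic }p>0.
\end{array}
$$
Here $HP$ is periodic cyclic homology and $TP$ is its topological version. Given an embedding $\Lambda(\Omega)\subseteq F$, the pair $(H_0,H_1)$ defines a realization $H$; see \cite[Thm.~7.2]{MT2} and \cite{BM,Tp}. We write $G(k):=G_H(k)$ for every $k\subseteq\Omega$, perfect or not.

Under the hypotheses of \eqref{eq:MT} we have $G(k)=\Gal(\NNum^\dagger(k)_F)$. Indeed, the projection to numerical motives is full and essentially surjective up to direct summands, the notion of $\otimes$-automorphism does not involve the symmetry constraint, and $C_{NC}$ forces all automorphisms to preserve parity.

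\subsection*{Motivating questions}
Let $k_s$ be the separable closure of $k$ and $\Gamma_k:=\Gal(k_s/k)$. Base-change gives a homomorphism $I:G_\omega(k_s)\to G_\omega(k)$, and the action on Artin motives gives $P:G_\omega(k)\to\Gamma_k$.

\smallbreak
Question I: \textit{Is \eqref{eq:MT} exact without $C_{NC}$ and $D_{NC}$, and in every characteristic?}

Question II: \textit{For which realizations is the corresponding sequence exact?}

Question III: \textit{What replaces \eqref{eq:MT} for a transcendental field extension?}

Question IV: \textit{Is $\Gamma_k$ the group of components of $G(k)$? Does $P$ have a section?}

\subsection*{Statement of results}
Our main result settles Question I.

\begin{theorem}\label{thm:main}
For every field $k$ the following sequence of affine $F$-group schemes is exact:
$$1\too G(k_s)\stackrel{I}{\too} G(k)\stackrel{P}{\too}\Gal(k_s/k)\too 1.$$
\end{theorem}

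The difficulty lies in the surjectivity of $P$. In \cite{MT} this step is immediate, because Artin motives form a full subcategory of a semi-simple Tannakian category. Without the conjectures it becomes a statement about Chern characters. A class in $K_0(A\otimes_kk_s)$ is a morphism from the unit motive, so every realization has a Chern character
$$\ch_\omega:K_0(A\otimes_kk_s)\otimes_\bbZ F\too\omega_k(A).$$
We let $\Gamma_k$ act on the source through the first factor. The next result answers Question II.

\begin{theorem}\label{thm:criterion}
Let $\omega$ be any realization and $k$ any field.
\begin{itemize}
\item[(i)] The sequence $1\to G_\omega(k_s)\to G_\omega(k)\to\Gamma_k$ is exact.
\item[(ii)] An element $\gamma\in\Gamma_k$ lies in the image of $P$ if and only if it preserves $\Ker(\ch_\omega)$ for every saturated dg category $A$ over $k$.
\end{itemize}
\end{theorem}

For example, $P$ is surjective when $\omega$ factors through $\NNum(\Omega)_F$, since numerical equivalence is invariant under field automorphisms. For $\omega=H$, transport of structure is not enough: it conjugates the classes \emph{and} the coefficients of a linear relation, whereas (ii) asks us to conjugate the classes alone. The following result closes this gap.

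\begin{theorem}\label{thm:rational}
Let $A$ be a saturated dg category over a perfect field $k$, and let $x_1,\dots,x_n\in K_0(A)$. The space of $\Lambda(k)$-linear relations among the classes $\ch(x_j)\in H_0(A/k)$ has a basis in $\bbQ^n$ if $k$ has characteristic zero, and in $\bbQ_p^n$ if $k$ has characteristic $p$.
\end{theorem}

In characteristic zero it follows that the image of $\ch:K_0(A)\to HP_0(A/k)$ has rank at most $\dim_kHP_0(A/k)$. For a variety, one obtains this from Betti cohomology. We use instead the Frobenius operators at almost all primes, together with Chebotarev's theorem.

We turn to Question III. Recall that every extension of a perfect field is separable.

\begin{theorem}\label{thm:extension}
Let $l/k$ be a separable field extension, not necessarily algebraic or finitely generated. Then the homomorphism
$$G(l)\too G(k)\times_{\Gamma_k}\Gamma_l$$
is faithfully flat. Hence the image of $G(l)$ in $G(k)$ is $G(k')$, where $k'$ is the algebraic closure of $k$ in $l$. In particular, $G(l)\to G(k)$ is faithfully flat if and only if $k'=k$.
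\end{theorem}

Finally, neither of the refinements in Question IV holds for all fields.

\begin{proposition}\label{prop:sharp}
Let $\omega$ be any realization.
\begin{itemize}
\item[(i)] If $k$ has positive characteristic, then $\mu_2$ is a direct factor of $G_\omega(k_s)$. Thus $\pi_0(G_\omega(k))\to\Gamma_k$ is not injective.
\item[(ii)] If $k$ is formally real, then $P$ has no homomorphic section.
\end{itemize}
\end{proposition}

\subsection*{Earlier work}
Kahn \cite{Kahn} proved exact sequences of this kind for Tannakian categories satisfying Galois descent, without semi-simplicity. They include the sequence for Andr\'e's motivated cycles \cite{Andre}. Theorem~\ref{thm:criterion}(i) is formal, and its proof is a variant of arguments in \cite{MT,Kahn}. The surjectivity arguments in those papers require a Tannakian category of motives, which is not at our disposal.

The unconditional groups of \cite{MT3} differ from $G(k)$: they are defined on the motives which satisfy $C_{NC}$, by means of a section of the projection to numerical motives. Tabuada \cite{THopf} obtained a base-change sequence for another invariant, the Hopf dg algebra attached to the Hochschild homology of mixed motives. He also proved faithful flatness along primary extensions for the conditional groups \cite[Thm.~2.2]{Trig}. Theorem~\ref{thm:extension} removes the conjectures from that result for all separable primary extensions.

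The idea of recovering $\bbQ$-coefficients from the Frobenius operators at almost all primes goes back to Ogus \cite{Ogus}. Reduction modulo $p$ of saturated dg algebras is familiar from Kaledin's degeneration theorem; see \cite{Mathew}. The isocrystal structure on $TP$ was used by Tabuada in \cite{TWeil}. Our appendix is close in spirit to O'Sullivan's super Tannakian hulls \cite{OS}, which also rest on the invariant theory of general linear supergroups; we give a direct proof of the statement we need.

\subsection*{Future research}
We do not know whether $G(k)$ is pro-reductive, whether $G(\overline k)$ is connected in characteristic zero, or whether $G(\overline k)\to G(k_s)$ is an isomorphism for imperfect $k$. Nor do we remove the conjectures from the comparison with the classical motivic Galois group in \cite[Thm.~1.11]{MT}.

\medbreak
\noindent\textit{Conventions.} A $\otimes$-functor is a symmetric monoidal functor. Images of homomorphisms of affine group schemes are schematic, and surjective means faithfully flat. Profinite groups are regarded as group schemes over $F$. Tensor products of dg algebras and of spectra are derived, and a subscript denotes base-change. The \emph{echelon basis} of a subspace of $L^n$, for a field $L$, is its unique basis in reduced row echelon form.

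\section{Noncommutative motives and their realizations}

\subsection{Correspondences}\label{sub:corr}
For a commutative ring $R$, let $\Corr(R)$ be the category whose objects are the saturated dg $R$-algebras and whose morphisms from $A$ to $B$ are the elements of $K_0(A^\op\otimes_RB)$. It is additive, symmetric monoidal and rigid. Saturated dg categories are Morita equivalent to saturated dg algebras, so $\NChow(k)_F$ is the idempotent completion of $\Corr(k)\otimes F$. Neither operation changes the $\otimes$-automorphisms of a realization. We will therefore compute $G_\omega(k)$ on $\Corr(k)$.

Since $-[X]=[X[1]]$, each correspondence is the class of a single perfect bimodule. It is thus represented by a dg functor $A\to\perf(B)$. By To\"en \cite{Toen}, a saturated dg algebra over a filtered colimit of commutative rings comes from a saturated dg algebra over one of them. Perfect modules, and hence correspondences, descend likewise.

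\subsection{Periodic homology in families}\label{sub:families}
Let $\bE$ be an $E_\infty$-algebra over $\THH(R)$ in spectra with $S^1$-action. For $A\in\Corr(R)$ put
$$T(A):=(\THH(A)\otimes_{\THH(R)}\bE)^{tS^1},\qquad T_i(A):=\pi_iT(A),\qquad S:=\pi_0(\bE^{tS^1}).$$
The choice $\bE=R$, with trivial action, gives $HP(-/R)$. The choice $\bE=\THH(R)$ gives $TP$.

\begin{lemma}\label{lem:generic}
Assume that $\pi_*\bE$ is a regular noetherian ring of finite Krull dimension concentrated in even degrees, and that $\pi_*(\bE^{tS^1})=S[v^{\pm1}]$ with $\deg v=-2$ and $S$ a noetherian domain. Let $f:A\to B$ be a morphism in $\Corr(R)$.
\begin{itemize}
\item[(i)] There is a nonzero $\delta\in S$ such that $T_i(A)$, $T_i(B)$ and $\operatorname{Coker}T_i(f)$ become finite free over $S[1/\delta]$, for all $i$.
\item[(ii)] Let $\bE\to\bE'$ be any equivariant map of $E_\infty$-algebras, and define $T'$ and $S'$ accordingly. For $\delta$ as in {\rm(i)}, the map $T'_i(f)[1/\delta]$ is the base-change of $T_i(f)[1/\delta]$ to $S'[1/\delta]$, and its kernel is the base-change of the kernel.
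\end{itemize}
\end{lemma}

\begin{proof}
As $\THH$ is symmetric monoidal, $\THH(A)\otimes_{\THH(R)}\bE$ is a dualizable $\bE$-module in spectra with $S^1$-action. Under our hypothesis on $\pi_*\bE$, every such module belongs to the thick subcategory generated by $\bE$, by Antieau--Mathew--Nikolaus \cite[Thm.~2.15]{AMN}. Hence $T(A)$ is a perfect $\bE^{tS^1}$-module and
$$T(A)\otimes_{\bE^{tS^1}}(\bE')^{tS^1}\simeq T'(A).$$
The same holds for $B$. The modules in (i) are therefore finitely generated and $2$-periodic in $i$, which gives (i). A module spectrum with free homotopy groups is free, which gives the first claim of (ii). The claim about kernels holds for any map of free modules with free cokernel.
\end{proof}

For a perfect field $k$ of characteristic $p$ we have
$$\pi_*\THH(k)=k[u],\quad TC^-_*(k)=W(k)[u,v]/(uv-p),\quad TP_*(k)=W(k)[v^{\pm1}];$$
see \cite[\S6]{BMS}. The lemma thus applies to $\bE=\THH(k)$, with $\delta=p$. In either characteristic we obtain, for every extension $k'/k$ of perfect fields,
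\begin{equation}\label{eq:bc}
H_i(A_{k'}/k')=H_i(A/k)\otimes_{\Lambda(k)}\Lambda(k').
\end{equation}

\subsection{Frobenius}\label{sub:frobenius}
Let $k$ be perfect of characteristic $p$, let $\sigma$ be the Frobenius of $\Lambda(k)$, and let $A\in\Corr(k)$. There are two natural multiplicative maps $TC^-(A)\to TP(A)$: the canonical map and the cyclotomic Frobenius \cite{NS}. The first one inverts $v$, so it becomes an equivalence after inverting $p$. Composing its inverse with the second one gives a natural $\sigma$-semilinear operator $\varphi$ on $H_i(A/k)$. This operator is bijective for $A=k$ \cite[\S6]{BMS}. It is then bijective for all $A$, because a morphism between $\otimes$-functors on a rigid category is invertible.

Thus $H_i(A/k)$ is an isocrystal, correspondences induce morphisms of isocrystals, and \eqref{eq:bc} respects $\varphi$. Since $\ch(x)$ is the image of $1$ under the correspondence $x:k\to A$, we have $\varphi(\ch(x))=\ch(x)$.

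We will also use the following theorem of Petrov and Vologodsky \cite[Thm.~1 and the paragraph after it]{PV}. Let $\kappa$ be a perfect field of characteristic $p>2$ and $\cA$ a flat dg category over $W(\kappa)$. Then the $p$-completions of $HP(\cA/W(\kappa))$ and $TP(\cA_\kappa)$ are naturally equivalent, and the equivalence is $W(\kappa)$-linear on homotopy groups. For saturated $\cA$ the homotopy groups are finitely generated over $W(\kappa)$, so no completion is needed. Using cofibrant models and \S\ref{sub:corr}, we get isomorphisms
\begin{equation}\label{eq:PV}
HP_i(\cA/W(\kappa))\simeq TP_i(\cA_\kappa)
\end{equation}
which are natural on $\Corr(W(\kappa))$.

\subsection{Arithmetic models}\label{sub:models}
Let $f:A\to B$ be a correspondence over a field $l$ of characteristic zero. Fix $i$ and a basis of $HP_i(A/l)$. By \S\ref{sub:corr}, generic smoothness and Lemma~\ref{lem:generic}, $f$ has a model $\cA\to\cB$ over a finitely generated subring $R\subset l$ such that:
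\begin{itemize}
\item[(a)] $R$ is smooth over $\bbZ[1/2]$;
\item[(b)] Lemma~\ref{lem:generic} holds for $\bE=R$ with $\delta=1$, and the chosen basis is an $R$-basis of $HP_i(\cA/R)$;
\item[(c)] the entries of the echelon basis of $\Ker HP_i(f)$ belong to $R$.
\end{itemize}
Properties (b) and (c) persist when $R$ is enlarged to another subring satisfying (a). By (a), the quotient map $R\to\kappa$ at any closed point lifts to a homomorphism $y:R\to W(\kappa)$.

The echelon vectors form an $R$-basis of the kernel over $R$, as one sees by looking at the pivot coordinates. By Lemma~\ref{lem:generic}(ii), \emph{their images under $y$ form the echelon basis of $\Ker HP_i(f_y)[1/p]$}, where $f_y$ is the base-change of the model along $y$.

\section{Proof of Theorem~\ref{thm:main}}
We deduce the theorem from Theorems~\ref{thm:criterion} and~\ref{thm:rational}, which are proved in the next two sections. Let $A\in\Corr(k)$ and $\gamma\in\Gamma_k$, and let $\sum_jx_j\otimes a_j$ lie in $\Ker(\ch_H)$, with $x_j\in K_0(A_{k_s})$ and $a_j\in F$. By Theorem~\ref{thm:criterion} it is enough to show that $\sum_ja_j\ch(\gamma x_j)=0$.

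Let $F_0$ be $\bbQ$ in characteristic zero and $\bbQ_p$ in characteristic $p$. By \eqref{eq:bc} and Theorem~\ref{thm:rational} over $\overline k$, the vector $(a_j)$ is an $F$-linear combination of relations with coefficients in $F_0$. We may thus assume that all $a_j$ lie in $F_0$. Now $\gamma$ extends uniquely to $\overline k$, and acts by transport of structure on $H_0(A_{\overline k}/\overline k)$. This action is $F_0$-linear and commutes with $\ch$. Therefore
$$\sum_ja_j\ch(\gamma x_j)=\gamma\Big(\sum_ja_j\ch(x_j)\Big)=0.$$

\section{Proof of Theorem~\ref{thm:criterion}}

\subsection*{The homomorphism $P$}
Let $E$ be a finite \'etale $k$-algebra. Since $E_\Omega$ is a product of copies of $\Omega$, the space $\omega_k(E)$ is even and has a canonical basis $e_\iota$ indexed by the $k$-algebra maps $\iota:E\to k_s$. In these bases the correspondences between \'etale algebras are exactly the $\Gamma_k$-invariant integer matrices. Every representation of a finite quotient of $\Gamma_k$ over $F$ is a summand of a permutation representation. Hence the $\otimes$-automorphism group of the restriction of $\omega_k$ to \'etale algebras is $\Gamma_k$, acting by $\gamma e_\iota=e_{\gamma\iota}$. The homomorphism $P$ is given by restriction.

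Let $A,B\in\Corr(k)$. A class $x\in K_0(A^\op\otimes_kB\otimes_kE)$ is a correspondence $A\otimes_kE\to B$ over $k$. For each $\iota$ it also gives a correspondence $x_\iota:=x\otimes_{E,\iota}k_s$ from $A_{k_s}$ to $B_{k_s}$. Every correspondence from $A_{k_s}$ to $B_{k_s}$ arises in this way, and $\gamma x_\iota=x_{\gamma\iota}$. Decomposing $E_\Omega$ shows that
\begin{equation}\label{eq:iota}
\omega_k(x)(w\otimes e_\iota)=\omega_{k_s}(x_\iota)(w),\qquad w\in\omega_k(A).
\end{equation}
Let $g$ be a point of $G_\omega(k)$ with values in an $F$-algebra, such that $P(g)$ is an element $\gamma\in\Gamma_k$. Since $g$ is monoidal and commutes with $\omega_k(x)$, we get
\begin{equation}\label{eq:conj}
g_B\circ\omega_{k_s}(x_\iota)=\omega_{k_s}(\gamma x_\iota)\circ g_A.
\end{equation}

\subsection*{Item (i)}
An object of $\Corr(k_s)$ descends to a saturated dg algebra $B$ over a finite separable extension $L/k$. Regarded as a dg $k$-algebra, $B$ is still saturated \cite[\S7.2]{MT}, and
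$$B\otimes_kk_s=\prod_{\iota:L\to k_s}B\otimes_{L,\iota}k_s.$$
So every object of $\Corr(k_s)$ is a direct summand of one of the form $A_{k_s}$.

It follows that $G_\omega(k_s)$ can be computed on the category whose objects are those of $\Corr(k)$ and whose morphisms are the correspondences over $k_s$. In other words, $I$ identifies $G_\omega(k_s)$ with the closed subgroup of $G_\omega(k)$ which commutes with all the maps $\omega_{k_s}(x_\iota)$. This subgroup contains $\Ker P$, by \eqref{eq:conj}. It is contained in $\Ker P$, because each $E_{k_s}$ is a direct sum of copies of the unit.

\subsection*{Item (ii)}
Apply Theorem~\ref{thm:image} to the inclusion of the finite \'etale algebras into $\Corr(k)$. It shows that $\gamma$ lies in the image of $P$ if and only if it preserves $\Ker\omega_k(x)$ for every correspondence $x:E\to B$ with $E$ \'etale. By \eqref{eq:iota} we have $\omega_k(x)=\ch_\omega\circ\lambda_x$, where
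$$\lambda_x:\omega_k(E)\too K_0(B_{k_s})\otimes F,\qquad e_\iota\longmapsto x_\iota\otimes1.$$
The maps $\lambda_x$ are $\Gamma_k$-equivariant. Since we may take products of \'etale algebras, every element of $K_0(B_{k_s})\otimes F$ is in the image of one of them. Thus $\gamma$ preserves all the spaces $\Ker\omega_k(x)=\lambda_x^{-1}(\Ker\ch_\omega)$ if and only if it preserves $\Ker\ch_\omega$ for all $B$.

\section{Proof of Theorem~\ref{thm:rational}}

\subsection*{Positive characteristic}
Applying $\varphi$ to a relation $\sum_ja_j\ch(x_j)=0$ gives $\sum_j\sigma(a_j)\ch(x_j)=0$. So the space of relations is stable under $\sigma$. By uniqueness, its echelon basis is fixed by $\sigma$, and hence has entries in $\bbQ_p$.

\subsection*{Characteristic zero}
The space of relations is $\Ker HP_0(f)$, where $f$ is the correspondence $(x_1,\dots,x_n):k^n\to A$. Choose a model $R^n\to\cA$ as in \S\ref{sub:models}, using the standard basis. Let $a\in R$ be an entry of the echelon basis of $\Ker HP_0(f)$. We must prove that $a\in\bbQ$.

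Let $R\to\kappa$ be a closed point, of residue characteristic $p$, and let $y:R\to W(\kappa)$ be a lift. For the unit object, \eqref{eq:PV} is multiplication by some $\varepsilon\in W(\kappa)^\times$ in degree zero. By naturality, \eqref{eq:PV} sends $\ch(x_{j,y})$ to $\varepsilon\ch(x_{j,\kappa})$ for every $j$. Hence these two families satisfy the same linear relations. By \S\ref{sub:models} and the case of positive characteristic, $y(a)$ lies in $\bbQ_p\cap W(\kappa)=\bbZ_p$. Consequently the image of $a$ in $\kappa$ lies in the prime field, at every closed point of $\Spec R$.

By Chevalley's theorem the image of $\Spec R\to\Spec\bbZ[a]$ contains a dense open subset $U$. Each closed point of $U$ lies under a closed point of $\Spec R$, so its residue field is a prime field. If $a$ were transcendental, $U$ would contain all but finitely many closed points of the affine line over some $\mathbb F_p$, which is impossible. So $\bbQ(a)$ is a number field in which almost all primes split completely. Chebotarev's theorem gives $\bbQ(a)=\bbQ$.

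\section{Proof of Theorem~\ref{thm:extension}}
By Theorem~\ref{thm:image}, we need to understand the kernels of correspondences whose source is defined over the smaller field. We first show that these kernels are constant, and then that they can be computed by specialization.

\begin{proposition}\label{prop:constant}
Let $k\subseteq l$ be algebraically closed fields, $A\in\Corr(k)$, and $f:A_l\to B$ a morphism in $\Corr(l)$. For each $i$ there is a subspace $N_i\subseteq H_i(A/k)$ such that $\Ker H_i(f)=N_i\otimes_{\Lambda(k)}\Lambda(l)$.
\end{proposition}

\begin{proof}
In positive characteristic, $\Ker H_i(f)$ is a sub-isocrystal of the base-change of $H_i(A/k)$, by \S\ref{sub:frobenius}. By the Dieudonn\'e--Manin classification, base-change from isocrystals over $k$ to isocrystals over $l$ is an equivalence of categories. This proves the claim.

In characteristic zero, choose a model $\cA_0$ of $A$ over a subring $R_0\subset k$ which is smooth over $\bbZ[1/2]$, such that $HP_*(\cA_0/R_0)$ is free. Fix a basis of $HP_i(\cA_0/R_0)$. Suppose that some entry $a$ of the echelon basis of $\Ker HP_i(f)$ is not in $k$. Then $R_0[a]$ is a polynomial ring over $R_0$. Choose a model $\cA_0\otimes_{R_0}R\to\cB$ of $f$ as in \S\ref{sub:models}, with $R\supseteq R_0[a]$. After inverting a nonzero element of $R$, we may assume that $R$ is smooth over $R_0[a]$.

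Let $y:R\to W(\kappa)$ lift a closed point. Consider the homomorphism $R_0[a]\to W(\kappa)$ which agrees with $y$ on $R_0$ and sends $a$ to $y(a)+p$. By smoothness it extends to $y':R\to W(\kappa)$ with $y'\equiv y$ modulo $p$. The correspondences $f_y$ and $f_{y'}$ have the same source and the same reduction $f_\kappa$. The isomorphism \eqref{eq:PV} for this common source carries both $\Ker HP_i(f_y)$ and $\Ker HP_i(f_{y'})$ onto $\Ker TP_i(f_\kappa)$. So the two kernels are equal. Comparing echelon bases gives $y(a)=y'(a)$, a contradiction.
\end{proof}

For a perfect field $k$, let $\bE_k$ denote $k$ in characteristic zero and $\THH(k)$ in positive characteristic.

\begin{lemma}\label{lem:family}
Let $k$ be perfect and let $R$ be a domain which is \'etale over $k[z_1,\dots,z_d]$. There is an algebra $\bE$ over $\THH(R)$, and compatibly over $\bE_k$, which satisfies the hypotheses of Lemma~\ref{lem:generic} and has the following properties.
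\begin{itemize}
\item[(i)] Each $k$-algebra map $y:R\to k'$ to a perfect field induces a compatible map $\bE\to\bE_{k'}$, and hence a map $\tilde y:S\to\Lambda(k')$.
\item[(ii)] For each nonzero $\delta\in S$ there is a nonzero $r\in R$ such that $y(r)\ne0$ implies $\tilde y(\delta)\neq0$. In particular, $\tilde y$ is injective if $y$ is.
\end{itemize}
\end{lemma}

\begin{proof}
In characteristic zero take $\bE=R$. In characteristic $p$ we use relative $\THH$, as in \cite[\S11]{BMS}. Let $\bbS[z]$ be the spherical monoid algebra on $z_1,\dots,z_d$, and put
$$\bE:=\THH(R/\bbS[z])=\THH(R)\otimes_{\THH(\bbS[z])}\bbS[z].$$
For $R=k[z]$ this is $\THH(k)\otimes\bbS[z]$, so \'etale base-change gives $\pi_*\bE=R[u]$ in general. The Tate spectral sequence shows that the $TP(k)$-algebra $\bE^{tS^1}$ is even and $p$-complete, so its homotopy ring is $S[v^{\pm1}]$. Since $k=\THH(k)/u$ and $uv=p$, we have
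$$\bE^{tS^1}/p\simeq(\bE\otimes_{\THH(k)}k)^{tS^1}\simeq R^{tS^1}.$$
Thus $S$ is $p$-torsion free and $p$-adically complete, with $S/p=R$. It is therefore a noetherian domain.

The elements $y(z_j)$ have unique $p$-power roots in $k'$. These give a map
$$\bE\too\THH(k'/\bbS[z^{1/p^\infty}])\simeq\THH(k'),$$
where the equivalence is that of \cite[Prop.~11.7 and Cor.~11.8]{BMS}, applied to each variable. The induced map $\tilde y:S\to W(k')$ reduces to $y$ modulo $p$. For (ii), write $\delta=p^m\delta'$ with $\delta'\notin pS$, and take for $r$ the reduction of $\delta'$.
\end{proof}

\begin{proposition}\label{prop:closed}
If $l/k$ is a separable extension of separably closed fields, then $G(l)\to G(k)$ is faithfully flat.
\end{proposition}

\begin{proof}
Let $A\in\Corr(k)$ and let $f:A_l\to B$ be a morphism in $\Corr(l)$. We will find a morphism $f_t:A\to B_t$ in $\Corr(k)$ whose realization has the same kernel as that of $f$. This kernel is then stable under $G(k)$, and the result follows from Theorem~\ref{thm:image}.

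The morphism $f$ has a model over a finitely generated $k$-subalgebra $R_1\subseteq l$. As $l/k$ is separable, we may localize and assume that $R_1$ is \'etale over a polynomial $k$-algebra. Separability also shows that $R:=R_1\otimes_k\overline k$ embeds into $\overline l$. Apply Lemma~\ref{lem:family} to $R/\overline k$. Let $\delta\in S$ be given by Lemma~\ref{lem:generic} for the model $f_R$, and in characteristic $p$ take $\delta$ divisible by $p$. Base-change along $\bE_{\overline k}\to\bE$ gives
$$T_i(A_R)[1/\delta]=H_i(A_{\overline k}/\overline k)\otimes_{\Lambda(\overline k)}S[1/\delta].$$
So $T_i(f_R)[1/\delta]$ is given by a matrix $M_i$ over $S[1/\delta]\subseteq\Lambda(\overline l)$ with free cokernel, and over $\Lambda(\overline l)$ this matrix represents $H_i(f_{\overline l})$. By Proposition~\ref{prop:constant}, its kernel over $\Lambda(\overline l)$ is spanned by a subspace $N_i\subseteq H_i(A_{\overline k}/\overline k)$.

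Since $R_1$ is smooth over the separably closed field $k$, its $k$-points are dense. Moreover $\Spec R\to\Spec R_1$ is a homeomorphism. By Lemma~\ref{lem:family}(ii) there is thus a point $t:R_1\to k$ such that the induced map $y:R\to\overline k$ satisfies $\tilde y(\delta)\ne0$. Let $f_t$ be the fiber of the model at $t$. By Lemma~\ref{lem:generic}(ii), its realization is given by the matrices $\tilde y(M_i)$. The map $\tilde y:S[1/\delta]\to\Lambda(\overline k)$ is $\Lambda(\overline k)$-linear, so $\tilde y(M_i)$ annihilates $N_i$. It has the same rank as $M_i$, because the cokernel of $M_i$ is free. Its kernel is therefore exactly $N_i$.
\end{proof}

Now let $l/k$ be any separable extension. By Theorem~\ref{thm:main}, the groups $G(l)$ and $G(k)\times_{\Gamma_k}\Gamma_l$ are extensions of $\Gamma_l$ by $G(l_s)$ and by $G(k_s)$, respectively. The homomorphism between them is the identity on $\Gamma_l$. It is faithfully flat on the kernels by Proposition~\ref{prop:closed}, since $l_s/k_s$ is separable. Hence it is faithfully flat. Finally, the image of $\Gamma_l$ in $\Gamma_k$ is $\Gamma_{k'}$, and $P^{-1}(\Gamma_{k'})=G(k')$ by Theorem~\ref{thm:main} for $k$ and $k'$. This proves Theorem~\ref{thm:extension}.

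\section{Proof of Proposition~\ref{prop:sharp}}
Let $C$ be an elliptic curve over $k$. Its Chow motive is $\mathbf 1\oplus h^1\oplus\mathbf L$, where $\mathbf L$ is the Lefschetz motive, $\Sym^2h^1\simeq\mathbf L$ and $\Sym^3h^1=0$. The ring $\operatorname{End}(C)$ acts on $h^1$ by pull-back; see \cite{Kunnemann}. There is a $\otimes$-functor from Chow motives to noncommutative Chow motives which sends the motive of $C$ to that of $\perf(C)$, and $\mathbf L$ to the unit \cite[\S\S1 and 4]{MT}.

Let $V$ be the resulting realization of $h^1$. The two relations show that $V$ is purely odd of dimension two, and that $G_\omega(k)$ acts on it through $\mathrm{SL}(V)$. Note that $V$ is the odd part of $\omega_k(\perf(C))$.

(i) Take for $C$ a supersingular curve over $\overline{\mathbb F}_p\subseteq k_s$. The action of $G_\omega(k_s)$ on $V$ commutes with $\operatorname{End}(C)\otimes F\simeq M_2(F)$. It is therefore given by scalars of determinant one, that is, by a character $G_\omega(k_s)\to\mu_2$. The parity operator is a central involution in $G_\omega(k_s)$ which acts on $V$ by $-1$. So it splits this character.

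(ii) Take $C:y^2=x^3-x$, and let $J$ be the operator on $V$ induced by the automorphism $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ of $C_{k_s}$. Then $J^2=-1$. A real closure of $k$ gives an involution $c\in\Gamma_k$ which conjugates this automorphism to its inverse. If $P(g)=c$, then \eqref{eq:conj} gives $gJ=-Jg$ on $V$. So $g$ exchanges the two eigenspaces of $J$, and has trace zero. As its determinant is one, $g^2=-1$ on $V$. Thus $c$ does not lift to an involution.

\appendix
\section{Images of Galois groups}
The following result takes the place of the Tannakian surjectivity criterion used in \cite[Appendix~A]{MT}.

\begin{theorem}\label{thm:image}
Let $\Theta:\cC_0\to\cC$ be an additive $\otimes$-functor between essentially small additive rigid symmetric monoidal categories, and let $\omega:\cC\to\sVect(F)$ be an additive $\otimes$-functor. The image of $\Aut(\omega)\to\Aut(\omega\Theta)$ is the closed subgroup $G'$ which stabilizes $\Ker\omega(f)\subseteq\omega\Theta(M)$ for all $M\in\cC_0$, $N\in\cC$ and $f:\Theta(M)\to N$.
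\end{theorem}

We begin with some invariant theory. Let $V$ be a finite dimensional super vector space over an algebraically closed field of characteristic zero. Let $\bG$ be its general linear supergroup, $\bG_0=\GL(V_0)\times\GL(V_1)$ the underlying group, and $V^{r,s}:=V^{\otimes r}\otimes(V^\vee)^{\otimes s}$. We use two standard facts.
\begin{itemize}
\item[(S1)] The $\bG$-equivariant linear maps $V^{a,b}\to V^{r,s}$ are spanned by those built from symmetries, evaluations and coevaluations \cite{BR,Sergeev}.
\item[(S2)] Every finite dimensional $\bG$-module $Q$ is a quotient of a finite direct sum of modules $V^{r,s}$ and their parity shifts.
\end{itemize}
To see (S2), put $\mathfrak g=\operatorname{Lie}\bG$. Then $Q$ is a quotient of $U(\mathfrak g)\otimes_{U(\mathfrak g_0)}Q$. This module is finite dimensional, and it is projective since $\bG_0$ is reductive. It is therefore also injective \cite[Prop.~2.2.2]{BKN}. As $V$ is faithful, it is a subquotient of a sum of the stated kind. A subquotient which is both projective and injective is a direct summand.

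Let $W$ be a finite dimensional $\bG$-module. A \emph{covariant} is a $\bG$-equivariant linear map, even or odd, of the form $c:\bigoplus_{e=0}^dW^{\otimes e}\to V^{r,s}$. For an even vector $w\in W_0$ we put $c[w]:=c(\sum_ew^{\otimes e})$.

\begin{lemma}\label{lem:orbits}
Let $t,t'\in W_0$. Suppose that, for every covariant $c$, we have $c[t]=0$ if and only if $c[t']=0$. Then $t'\in\bG_0t$.
\end{lemma}

\begin{proof}
Suppose that $t'$ is not in the closure of $\bG_0t$. Choose a polynomial $q$ on $W_0$ which vanishes on $\bG_0t$ but not at $t'$, and regard it as an element of the superalgebra $\mathcal O(W)=\Sym(W^\vee)$. Let $\rho:\mathcal O(W)\to\mathcal O(\bG)$ be the pull-back along the orbit map of $t$. Then $\rho(q)$ vanishes on $\bG_0$, so it is nilpotent. Replacing $q$ by a power, we may assume that $\rho(q)=0$.

The kernel of $\rho$ is a $\bG$-submodule whose elements vanish at $t$. Let $Q\subseteq\Ker\rho$ be a finite dimensional submodule containing $q$. In characteristic zero, symmetrization embeds $Q$ into $\bigoplus_{e\le d}(W^{\otimes e})^\vee$ for some $d$. Compose this embedding with a surjection onto $Q$ given by (S2), and transpose. We obtain finitely many covariants whose coordinate functions span $Q$. All of them vanish at $t$, and one of them does not vanish at $t'$. This contradicts the hypothesis.

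By symmetry, the orbits $\bG_0t$ and $\bG_0t'$ have the same closure. Each is open and dense in it, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
By naturality, $\Aut(\omega)$ maps into $G'$. Group schemes in characteristic zero are reduced, and an inclusion of commutative Hopf algebras is faithfully flat. It therefore suffices to show that the fiber over each $g\in G'(F')$ is a nonempty scheme, where $F'\supseteq F$ is any algebraically closed field. From now on we extend scalars to $F'$.

The fiber parametrizes the families $(h_Y)_{Y\in\cC}$ of even automorphisms of the spaces $\omega(Y)$ which satisfy the equations
$$h_{Y'}\omega(a)=\omega(a)h_Y,\qquad h_{Y\otimes Y'}=h_Y\otimes h_{Y'},\qquad h_{\mathbf 1}=1,\qquad h_{\Theta(M)}=g_M,$$
for all $Y,Y'\in\cC$, $a:Y\to Y'$ and $M\in\cC_0$. It is a closed subscheme of an affine scheme. So it is nonempty as soon as every finite set of these equations has a solution.

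Fix such a finite set. Let $X$ be the direct sum of the objects occurring in it, put $V:=\omega(X)$, and define $X^{r,s}$ like $V^{r,s}$. The unknowns amount to one element $h\in\bG_0$ which commutes with the projectors onto the summands. By rigidity, these commutation conditions and the chosen equations can be written as
\begin{equation}\label{eq:system}
h\circ\omega(t_j)=\omega(t_j)\circ g_{M_j}
\end{equation}
for finitely many morphisms $t_j:\Theta(M_j)\to X^{r_j,s_j}$. For an equation of the last kind, $t_j$ is the inclusion of $\Theta(M)$ into $X$. For all the others, $M_j=\mathbf 1$. Put
$$W:=\bigoplus_j\underline{\Hom}(\omega\Theta(M_j),V^{r_j,s_j}),\qquad t:=(\omega(t_j))_j,\qquad t':=(\omega(t_j)g_{M_j})_j,$$
with $\bG$ acting through the targets only. Then \eqref{eq:system} says that $ht=t'$. It remains to check the hypothesis of Lemma~\ref{lem:orbits}.

For a word $\alpha=(j_1,\dots,j_e)$, let $M_\alpha:=M_{j_1}\otimes\dots\otimes M_{j_e}$. Let $t_\alpha:\Theta(M_\alpha)\to X^{r_\alpha,s_\alpha}$ be the tensor product of the corresponding $t_j$, followed by a reordering of the factors. Then
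$$\bigoplus_{e\le d}W^{\otimes e}=\bigoplus_{|\alpha|\le d}\underline{\Hom}(\omega\Theta(M_\alpha),V^{r_\alpha,s_\alpha}).$$
The components of $\sum_et^{\otimes e}$ are the maps $\omega(t_\alpha)$. Since $g$ is monoidal, those of $\sum_e(t')^{\otimes e}$ are the maps $\omega(t_\alpha)g_{M_\alpha}$. By (S1), any covariant $c$ with values in $V^{r,s}$ is given on even elements by a finite sum
$$(\psi_\alpha)_\alpha\longmapsto\sum_i\omega(D_i)\,\psi_{\alpha_i}(w_i).$$
Here $w_i\in\omega\Theta(M_{\alpha_i})$, and $D_i:X^{r_{\alpha_i},s_{\alpha_i}}\to X^{r,s}$ is a morphism of $\cC$ built from symmetries, evaluations and coevaluations. All scalars have been absorbed into the vectors $w_i$.

Put $M:=\bigoplus_iM_{\alpha_i}$ and $w:=(w_i)_i$, and let $f:\Theta(M)\to X^{r,s}$ be the morphism with components $D_i\circ t_{\alpha_i}$. Then
$$c[t]=\omega(f)(w),\qquad c[t']=\omega(f)(g_Mw).$$
Since $g\in G'(F')$, the automorphism $g_M$ maps $\Ker\omega(f)$ onto itself. Thus $c[t]=0$ if and only if $c[t']=0$, and Lemma~\ref{lem:orbits} provides a solution of \eqref{eq:system}.
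\end{proof}

\end{document}
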